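\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\lcm}{lcm}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}

\title[Cyclotomic numerical semigroups]{Complete intersection criteria for cyclotomic numerical semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ciolan, Garc\'ia-S\'anchez and Moree conjectured that a numerical semigroup with Hilbert series $\prod_j(1-t^{d_j})/\prod_i(1-t^{a_i})$ is a complete intersection. We prove this in every embedding dimension when the degrees $d_j$ are balanced, for instance when they have the same number of prime factors. We also prove it when their greatest common divisors are nested, and in particular when they take at most two values. No hypothesis on the relations of the semigroup is made. The general conjecture remains open.

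For the proofs, we construct a sequence of gluings from the divisibility properties of the numbers $a_i$ and $d_j$.
\end{abstract}

\maketitle

\section{Introduction}

A numerical semigroup is an additive submonoid $S\subset\N$ with finite complement. Its Hilbert series and its semigroup polynomial are
\[
H_S(t)=\sum_{s\in S}t^s,\qquad P_S(t)=(1-t)H_S(t).
\]
One says that $S$ is \emph{cyclotomic} if $P_S$ is a product of cyclotomic polynomials $\Phi_m$, and that $S$ is a \emph{complete intersection} if the ring $\C[S]$ is one. Complete intersections are cyclotomic. This paper concerns the converse, see \cite[Conjecture 1]{CGM} and the survey \cite{MS}.

\begin{conjecture}[Ciolan--Garc\'ia-S\'anchez--Moree]\label{conj:main}
Every cyclotomic numerical semigroup is a complete intersection.
\end{conjecture}

The analogous statement for graded domains of higher dimension is false \cite[Example 3.9]{St}, while it holds for Koszul algebras \cite{BD}. Conjecture \ref{conj:main} is known when the Frobenius number is at most $70$ or the embedding dimension is at most $3$ \cite{CGM}, and when $P_S$ has at most two irreducible factors \cite{BHM}. The case of embedding dimension $4$ was obtained recently \cite{Four,Xi}.

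If $S\ne\N$ is cyclotomic, then we can write
\begin{equation}\label{eq:H}
H_S(t)=\frac{(1-t^{d_1})\cdots(1-t^{d_n})}{(1-t^{a_0})\cdots(1-t^{a_n})},\qquad a_i\ne d_j\ \text{ for all } i,j,
\end{equation}
in a unique way up to order. We call $d_1,\dots,d_n$ the \emph{degrees} and $a_0,\dots,a_n$ the \emph{weights} of $S$. The difficulty is that, a priori, a weight need not be a minimal generator, and a minimal relation need not give a degree, since it can cancel against a syzygy.

We do not settle Conjecture \ref{conj:main} in general. We prove it under two conditions which can be read from \eqref{eq:H} and which do not bound the embedding dimension.

By a \emph{height} for $S$ we mean a function
\[
h(k)=\sum_{m\mid k,\ m>1}w_m
\]
on the positive integers, where the $w_m$ are non-negative real numbers, $w_m>0$ if $m$ is a prime power, and $w_m=0$ if $\Phi_m\mid P_S$. The functions $\log k$ and $\Omega(k)$, the number of prime factors of $k$ counted with multiplicity, are always heights. We say that $S$ is \emph{balanced} if some height takes the same value at all the degrees. Our main result is as follows.

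\begin{theorem}\label{thm:balanced}
Every balanced cyclotomic numerical semigroup is a complete intersection.
\end{theorem}

The balanced class contains all the semigroups obtained from $\N$ by gluings with pairwise coprime parameters (Example \ref{ex:gluing}). Here are some cases in which the hypothesis is automatic.

\begin{corollary}\label{cor:cases}
Let $S\neq\N$ be cyclotomic and let $D$ be the set of its distinct degrees. Then $S$ is a complete intersection in each of the following cases.
\begin{enumerate}
\item[(i)] The function $\Omega$ is constant on $D$.
\item[(ii)] No element of $D$ divides the least common multiple of the others.
\item[(iii)] $|D|=3$ and no element of $D$ divides another.
\end{enumerate}
\end{corollary}

A degree of a balanced semigroup never properly divides another one. Our second result allows this.

\begin{theorem}\label{thm:nested}
Let $S\ne\N$ be cyclotomic. Assume that, for all $j,k,l$, one of the numbers $\gcd(d_j,d_k)$ and $\gcd(d_j,d_l)$ divides the other. Then $S$ is a complete intersection.

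In particular, Conjecture \ref{conj:main} holds if the degrees take at most two values, or if they are totally ordered by divisibility.
\end{theorem}

The closest earlier work is \cite{CGHM}, which relates \eqref{eq:H} to the minimal relations of $S$. It treats the case in which the degrees, together with the weights that are not minimal generators, are totally ordered. Theorem \ref{thm:nested} asks nothing of the weights.

\subsection{The methods}
Since $P_S$ is a polynomial, every integer $m>1$ divides at least as many degrees as weights. In other words, $(d;a)$ is a regular pair in the sense of Pizzato, Sano and Tasin \cite{PST}.

Following Delorme \cite{De}, we merge the weights two groups at a time, and we label each merge by the least common multiple of the greatest common divisors of the two groups. The sum of the labels is at least $\sum d_j$, and equality forces $S$ to be a complete intersection (Corollary \ref{cor:criterion}). Regularity allows us to make every label divide a degree. However, a large degree might be used too many times.

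For a balanced pair, we single out a family of \emph{tight} sets of weights, which is closed under union and intersection of overlapping members. This is the usual uncrossing argument for supermodular functions. A count over this family shows that no degree is used too often (Proposition \ref{prop:count}), so the labels are exactly the degrees. Example \ref{ex:exotic} shows that this conclusion can fail for an unbalanced pair, even when all the coefficients of the product \eqref{eq:H} are $0$ or $1$.

\section{Preliminaries and notation}

We write $\bar n=\{0,\dots,n\}$. Prime powers are always greater than $1$. The Frobenius number $F(S)$ is the largest integer not in $S$.

Let $S\ne\N$ be cyclotomic. Since $P_S(1)=1$, the polynomial $\Phi_1$ does not divide $P_S$. The formula $\Phi_m(t)=\prod_{k\mid m}(1-t^k)^{\mu(m/k)}$, valid for $m>1$, then gives \eqref{eq:H}. There is one more weight than there are degrees because $H_S$ has a simple pole at $1$. For $m\ge1$, set
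\begin{equation}\label{eq:r}
r(m):=|\{j: m\mid d_j\}|-|\{i: m\mid a_i\}|.
\end{equation}
The following facts are known, see \cite{CGM,CGHM}. We include the short proof.

\begin{lemma}\label{lem:basic}
Let $S\neq\N$ be cyclotomic.
\begin{enumerate}
\item[(i)] The weights generate $S$. In particular, $a_i>1$ for all $i$ and $n\ge1$.
\item[(ii)] $F(S)=\sum_j d_j-\sum_i a_i$.
\item[(iii)] For $m>1$, the number $r(m)$ is the multiplicity of $\Phi_m$ in $P_S$. Thus $r(m)\ge0$. Moreover, $r(q)=0$ for every prime power $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The power series with constant term $1$ and exponents in $S$ form a multiplicative group. Suppose that some degree or weight is not in $S$, and let $k$ be the least one. Remove from \eqref{eq:H} all the factors whose exponent is in $S$. The result lies in this group and has the form $1+ct^k+\cdots$ with $c\ne0$, a contradiction. Hence all degrees and weights are in $S$. If $s$ is a minimal generator, then the coefficient of $t^s$ in \eqref{eq:H} is $|\{i:a_i=s\}|-|\{j:d_j=s\}|$. It equals $1$, so $s$ is a weight.

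(ii) The difference $H_S-1/(1-t)$ is a polynomial of degree $F(S)\ge1$. So $F(S)$ is the degree of the rational function $H_S$.

(iii) The order of $H_S$ at a primitive $m$-th root of unity is $r(m)$. If $q$ is a power of the prime $p$, then $\Phi_q(1)=p$ does not divide $P_S(1)=1$.
\end{proof}

Let now $a_0,\dots,a_n$ be any positive integers. For a non-empty set $I\subset\bar n$, put $a_I:=\gcd(a_i:i\in I)$.

\begin{definition}
Start from the partition of $\bar n$ into singletons. A \emph{merge} replaces two parts $I$ and $J$ by $I\cup J$, and its \emph{label} is $\lcm(a_I,a_J)$. A \emph{tree} is a sequence of $n$ successive merges. The parts which occur along the way are its \emph{clusters}.
\end{definition}

The next proposition is essentially due to Delorme \cite{De}. When each merge involves a singleton, the inequality is Brauer's bound \cite{Br}.

\begin{proposition}\label{prop:delorme}
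Let $S$ be a numerical semigroup generated by $a_0,\dots,a_n$, and let $\ell_1,\dots,\ell_n$ be the labels of a tree. Then
\[
F(S)\le\sum_{j=1}^n\ell_j-\sum_{i=0}^n a_i.
\]
If equality holds, then $S$ is a complete intersection.
\end{proposition}

\begin{proof}
Let $S_I$ be the monoid generated by $(a_i)_{i\in I}$, and let $F_I$ be the largest element of $a_I\Z\setminus S_I$. Thus $F_{\{i\}}=-a_i$ and $F_{\bar n}=F(S)$. For a merge of $I$ and $J$ with label $\ell$, we have
\begin{equation}\label{eq:merge}
F_{I\cup J}\le F_I+F_J+\ell.
\end{equation}
Indeed, any $z\in a_{I\cup J}\Z$ can be written as $x+y$ with $x\in a_I\Z$, $y\in a_J\Z$ and $F_I<x\le F_I+\ell$. If $z>F_I+F_J+\ell$, then $y>F_J$, so $x\in S_I$ and $y\in S_J$. Adding \eqref{eq:merge} over all merges gives the inequality.

Suppose that equality holds, so that it holds in \eqref{eq:merge} for every merge. Let $\mathfrak p_I$ be the kernel of the map $\C[x_i:i\in I]\to\C[t]$, $x_i\mapsto t^{a_i}$. We show by induction that $\mathfrak p_I$ is generated by $|I|-1$ elements for every cluster $I$. This is clear for singletons.

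Assume it for two clusters $I$ and $J$ which are merged with label $\ell$. Then $\C[S_I]$ is Gorenstein. By Kunz's theorem \cite{Ku}, for every $x\in a_I\Z$ exactly one of $x$ and $F_I-x$ lies in $S_I$. If $\ell\notin S_I$, then
\[
F_I+F_J+\ell=(F_I-\ell)+(F_J+2\ell)\in S_{I\cup J},
\]
contradicting equality in \eqref{eq:merge}. So $\ell\in S_I$, and similarly $\ell\in S_J$. Choose monomials $u$ and $v$ of degree $\ell$ in the variables of $I$ and of $J$ respectively.

The ideal $\mathfrak p_{I\cup J}$ is generated by the homogeneous binomials $fg-f'g'$, where $f,f'$ are monomials in the variables of $I$ and $g,g'$ in those of $J$. Up to a change of sign, $\deg f-\deg f'=\deg g'-\deg g=k\ell$ for some $k\ge0$. Then $f-f'u^k\in\mathfrak p_I$ and $g'-gv^k\in\mathfrak p_J$. It follows that $\mathfrak p_{I\cup J}$ is generated by $\mathfrak p_I$, $\mathfrak p_J$ and $u-v$.
\end{proof}

Together with Lemma \ref{lem:basic}, this gives the criterion that we shall use.

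\begin{corollary}\label{cor:criterion}
Let $S\ne\N$ be cyclotomic. The labels of any tree on its weights satisfy $\sum\ell_j\ge\sum d_j$. If equality holds for some tree, then $S$ is a complete intersection.
\end{corollary}

\section{Regular pairs and tight sets}

This section is purely arithmetic. A \emph{pair} $(d;a)$ consists of positive integers $d_1,\dots,d_n$ and $a_0,\dots,a_n$, with $n\ge1$, such that $a_i>1$ and $a_i\ne d_j$ for all $i,j$. We define $r(m)$ by \eqref{eq:r}.

\begin{definition}[cf.\ {\cite[Definition 4.1]{PST}}]
The pair $(d;a)$ is \emph{regular} if $r(m)\ge0$ for every $m>1$.
\end{definition}

For a regular pair we have
\begin{equation}\label{eq:regular}
|\{j:a_I\mid d_j\}|\ge|I|\qquad\text{whenever }a_I>1.
\end{equation}
In particular, $a_{\bar n}=1$ and every weight properly divides some degree.

\begin{lemma}\label{lem:pigeon}
Let $(d;a)$ be regular. Any partition of $\bar n$ into at least two parts has two distinct parts $I,J$ such that $\lcm(a_I,a_J)$ divides a degree.
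\end{lemma}

\begin{proof}
If $a_I=1$ for some part $I$, then any other part $J$ will do. Otherwise, \eqref{eq:regular} gives at least $n+1$ couples $(I,j)$ in which $I$ is a part and $a_I\mid d_j$. Two of them have the same $j$.
\end{proof}

A \emph{height} for a regular pair is a function $h(k)=\sum_{m\mid k,\,m>1}w_m$ such that $w_m\ge0$, $w_q>0$ for every prime power $q$, and $w_m=0$ whenever $r(m)>0$. The pair is \emph{balanced} if some height is constant on the degrees. By Lemma \ref{lem:basic}(iii), this agrees with the terminology of the introduction. A height satisfies
\begin{gather}
h(1)=0,\qquad h(x)<h(y)\ \text{ if $x$ properly divides $y$},\label{eq:strict}\\
h(\gcd(x,y))+h(\lcm(x,y))\ge h(x)+h(y),\label{eq:super}\\
\sum_j h(d_j)-\sum_i h(a_i)=\sum_{m>1}w_m\,r(m)=0.\label{eq:sum}
\end{gather}

For the rest of the section, $(d;a)$ is a balanced regular pair and $h$ is a height, scaled so that $h(d_j)=1$ for all $j$. For a non-empty set $I\subset\bar n$, put
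\[
\sigma(I):=h(a_I)-\sum_{i\in I}h(a_i)+|I|-1.
\]

\begin{definition}
A non-empty set $I\subset\bar n$ is \emph{tight} if $\sigma(I)=0$.
\end{definition}

Singletons are tight, and so is $\bar n$ by \eqref{eq:sum}.

\begin{lemma}\label{lem:tight}
The following statements hold.
\begin{enumerate}
\item[(i)] $\sigma(I)\le0$ for every non-empty $I$.
\item[(ii)] If $I,J$ are tight and $I\cap J\ne\emptyset$, then $I\cap J$ and $I\cup J$ are tight, and $a_{I\cap J}=\lcm(a_I,a_J)$.
\item[(iii)] If $I,J$ are tight and disjoint, and both $a_I$ and $a_J$ divide $d_j$, then $I\cup J$ is tight and $\lcm(a_I,a_J)=d_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
For disjoint $I$ and $J$, inequality \eqref{eq:super} gives
\begin{equation}\label{eq:disjoint}
\sigma(I\cup J)\ge\sigma(I)+\sigma(J)+1-h(\lcm(a_I,a_J)).
\end{equation}
So a merge whose label divides a degree does not decrease the sum of $\sigma$ over the parts of a partition. Start from the partition formed by $I$ and singletons. By Lemma \ref{lem:pigeon} we can reach $\bar n$ by such merges. Hence $\sigma(I)\le\sigma(\bar n)=0$, which is (i).

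In the situation of (ii), the number $\lcm(a_I,a_J)$ divides $a_{I\cap J}$. By (i) and \eqref{eq:super},
\begin{align*}
0\ge\sigma(I\cup J)+\sigma(I\cap J)&=h(a_{I\cup J})+h(a_{I\cap J})-h(a_I)-h(a_J)\\
&\ge h(a_{I\cap J})-h(\lcm(a_I,a_J))\ge0.
\end{align*}
Thus equality holds throughout, and we conclude by (i) and \eqref{eq:strict}.

In the situation of (iii), we get from (i) and \eqref{eq:disjoint} that
\[
0\ge\sigma(I\cup J)\ge h(d_j)-h(\lcm(a_I,a_J))\ge0.
\]
We conclude again by \eqref{eq:strict}.
\end{proof}

For a degree $b$, let $e(b):=|\{j:d_j=b\}|$. The next proposition is the main step in the proof of Theorem \ref{thm:balanced}.

\begin{proposition}\label{prop:count}
Let $b$ be a degree, and let $B_1,\dots,B_k$ be pairwise disjoint tight sets such that $a_{B_s}\mid b$ for all $s$. Then $e(b)\ge k-1$.
\end{proposition}

\begin{proof}
We may assume that $k$ is as large as possible for the given $b$. Since $e(b)\ge1$, we may also assume that $k\ge3$.

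Among the partitions of $\bar n$ into tight sets for which $B_1,\dots,B_k$ lie in distinct parts, choose one with the fewest parts. Let $I_s$ be the part containing $B_s$, and let $J_1,\dots,J_v$ be the remaining parts. We have $a_{I_s}\mid b$ for all $s$, and $a_{J_t}\nmid b$ for all $t$ by the maximality of $k$.

Put $N:=\{j:d_j\ne b\}$. For a part $Q$, put
\[
N_Q:=\{j\in N:a_Q\mid d_j\},\qquad \gamma(Q):=|Q|-|N_Q|.
\]
The sets $N_Q$ are pairwise disjoint. Indeed, suppose that $j\in N_Q\cap N_{Q'}$ with $Q\ne Q'$. If both parts are among the $I_s$, then Lemma \ref{lem:tight}(iii) gives $d_j=\lcm(a_Q,a_{Q'})=b$, which is false. Otherwise the same lemma allows us to replace them by $Q\cup Q'$, against the choice of the partition.

Let $R:=N\setminus\bigcup_Q N_Q$. Then
\begin{equation}\label{eq:total}
\sum_{s=1}^k\gamma(I_s)+\sum_{t=1}^v\gamma(J_t)-|R|=n+1-|N|=e(b)+1.
\end{equation}
Since $a_{J_t}\nmid b$, we have $a_{J_t}>1$, and \eqref{eq:regular} gives
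\begin{equation}\label{eq:negative}
\gamma(J_t)\le0\qquad\text{for all }t.
\end{equation}

Fix $s$. By repeated use of Lemma \ref{lem:tight}(iii), the set $\bigcup_{s'\ne s}I_{s'}$ is tight. Let $U_s$ be maximal among the tight unions of parts which contain this set and do not contain $I_s$. The same lemma gives
\begin{equation}\label{eq:Us}
\lcm(a_{U_s},a_{I_s})=b.
\end{equation}
The number $a_{I_s}$ divides a weight, which properly divides a degree. So $h(a_{I_s})<1$ and $a_{I_s}\neq b$. Hence $a_{U_s}>1$.

Suppose that $j\in N_Q$ and $a_{U_s}\mid d_j$. Then $Q\subset U_s$. Indeed, $Q=I_s$ would give $d_j=b$ by \eqref{eq:Us} and Lemma \ref{lem:tight}(iii), while any other part $Q\not\subset U_s$ could be added to $U_s$. Therefore, setting $R_s:=\{j\in R:a_{U_s}\nmid d_j\}$, we obtain from \eqref{eq:regular} that
\[
|U_s|\le e(b)+\sum_{Q\subset U_s}|N_Q|+|R|-|R_s|.
\]
Combining this with \eqref{eq:total}, we get
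\begin{equation}\label{eq:each}
\gamma(I_s)+\sum_{J_t\not\subset U_s}\gamma(J_t)-|R_s|\ge1.
\end{equation}

\begin{claim}\label{claim:cover}
We have $U_1\cap\dots\cap U_k=\emptyset$ and $R_1\cup\dots\cup R_k=R$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:cover}]
The sets $U_1,\dots,U_{k-1}$ all contain $I_k$. By Lemma \ref{lem:tight}(ii), their intersection $V$ is tight and
\[
a_V=\lcm(a_{U_1},\dots,a_{U_{k-1}}),
\]
which divides $b$. If $V\cap U_k$ were non-empty, it would be a tight set with $a_{V\cap U_k}=\lcm(a_V,a_{U_k})$ dividing $b$. It is disjoint from every $I_s$, so this contradicts the maximality of $k$. Hence $V\cap U_k=\emptyset$.

Lemma \ref{lem:tight}(iii) now gives $\lcm(a_{U_1},\dots,a_{U_k})=b$. If some $j\in R$ belonged to no $R_s$, then $b$ would properly divide $d_j$. This is impossible, since $h(b)=h(d_j)$.
\end{proof}

Add the inequalities \eqref{eq:each} for $s=1,\dots,k$. By the claim, every $J_t$ and every element of $R$ contributes at least once to the left-hand side. These contributions are non-positive by \eqref{eq:negative}. Thus
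\[
k\le\sum_{s=1}^k\gamma(I_s)+\sum_{t=1}^v\gamma(J_t)-|R|=e(b)+1.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:balanced}}

We first deduce an arithmetic form of the theorem.

\begin{proposition}\label{prop:tree}
Let $(d;a)$ be a balanced regular pair. Then there is a tree whose labels are $d_1,\dots,d_n$, up to order.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:pigeon}, there is a tree in which each label divides a degree. By Lemma \ref{lem:tight}(iii) and induction, all its clusters are tight and each label is equal to a degree.

Fix a degree $b$. Call a cluster $B$ \emph{good} if $a_B\mid b$. For a cluster $C$, let $\nu(C)$ be the number of merges with label $b$ which are used to form $C$. We show by induction that, if $\nu(C)\ge1$, then $C$ contains at least $\nu(C)+1$ pairwise disjoint good clusters.

Let $C$ be the merge of $I$ and $J$. If the label is not $b$, then $\nu(C)=\nu(I)+\nu(J)$, and the statement follows from those for $I$ and $J$. If the label is $b$, then $I$ and $J$ are good. They therefore contain at least $\nu(I)+1$ and $\nu(J)+1$ pairwise disjoint good clusters, even when $\nu(I)$ or $\nu(J)$ is zero. The sum of these two numbers is $\nu(C)+1$, as required.

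By Proposition \ref{prop:count}, the degree $b$ occurs at most $e(b)$ times as a label. There are $n$ labels, and the sum of $e(b)$ over the distinct degrees is $n$. So each $b$ occurs exactly $e(b)$ times.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:balanced}]
By Lemma \ref{lem:basic}, the degrees and weights of $S$ form a balanced regular pair. Apply Proposition \ref{prop:tree} and Corollary \ref{cor:criterion}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cases}]
We show that $S$ is balanced. We take $w_m=0$ unless $m$ is a prime power. By Lemma \ref{lem:basic}(iii), any choice of positive numbers $w_q$ then defines a height. Start with $w_q=1$ for all $q$, so that $h=\Omega$. This proves (i).

In case (ii), each $b\in D$ is divisible by a prime power $q$ which divides no other element of $D$. Increasing $w_q$ increases $h(b)$ and leaves the other values on $D$ unchanged. So we can make these values equal.

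In case (iii), we may assume that (ii) does not apply. Write $D=\{b_1,b_2,b_3\}$ with $b_3\mid\lcm(b_1,b_2)$. For a prime power $q$, let $\chi_q\in\{0,1\}^3$ record which of $b_1,b_2,b_3$ are divisible by $q$. Increasing $w_q$ adds a positive multiple of $\chi_q$ to $(h(b_1),h(b_2),h(b_3))$.

Since $b_3$ divides neither $b_1$ nor $b_2$, both $(0,1,1)$ and $(1,0,1)$ occur among the $\chi_q$. Since neither $b_1$ nor $b_2$ divides $b_3$, either $(1,1,0)$ occurs, or both $(1,0,0)$ and $(0,1,0)$ occur. We can thus raise any two of the three values by the same amount while fixing the third. This suffices to make them equal.
\end{proof}

The following example shows that there are balanced semigroups in every embedding dimension.

\begin{example}\label{ex:gluing}
Let $S_1,S_2$ be complete intersections. Let $u\in S_2$ and $v\in S_1$ be coprime positive integers which are not minimal generators. The gluing $S=uS_1+vS_2$ satisfies
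\[
H_S(t)=(1-t^{uv})H_{S_1}(t^u)H_{S_2}(t^v),
\]
and every complete intersection is obtained from copies of $\N$ by repeated gluings, see \cite{De} and \cite[Section 2]{BHM}.

Assume that all the numbers $u,v$ used in this process are pairwise coprime. Then some completely additive function which is positive on the primes is constant on the degrees, and so $S$ is balanced. Indeed, by induction we can choose such a function $h$ with constant value $c_i$ on the degrees of $S_i$, for $i=1,2$, since these involve disjoint sets of primes. Put $c_i=1$ if $S_i=\N$. We are still free to choose $h$ on the primes dividing $uv$, and we impose $h(u)=c_2$ and $h(v)=c_1$. Then $h=c_1+c_2$ on all the degrees of $S$.
\end{example}

Without the balancing hypothesis, Proposition \ref{prop:tree} fails even for the generating series of a cofinite subset of $\N$.

\begin{example}\label{ex:exotic}
The pair $(6,9,15,22,90;\,2,3,11,18,30,45)$ is regular, since the corresponding product is
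\[
H(t)=\frac{\Phi_{22}(t)\,\Phi_{90}(t)}{1-t}.
\]
Put $y=t^3$. Sorting the elements of the semigroup $\langle2,11\rangle$ modulo $3$, we find
\[
\frac{\Phi_{22}(t)}{1-t}=\frac{\Phi_{10}(y)+(t^2+t^4)\Phi_6(y)}{1-y}.
\]
We have $\Phi_{90}(t)=\Phi_{30}(y)=\Phi_{10}(y^3)/\Phi_{10}(y)=\Phi_6(y^5)/\Phi_6(y)$. Hence
\[
H(t)=\frac{1-y^3+y^6-y^9+y^{12}}{1-y}+(t^2+t^4)\,\frac{1-y^5+y^{10}}{1-y}.
\]
So $H$ is the generating series of a cofinite subset of $\N$. This set contains $3$ but not $9$, so it is not a counterexample to Conjecture \ref{conj:main}.

A merge with label $9$ requires a cluster with weights $18,45$, and a merge with label $15$ requires a cluster with weights $30,45$. Any two clusters of a tree are nested or disjoint. Therefore no tree has the degrees as its labels.
\end{example}

\section{Nested greatest common divisors}

In this section we compare labels and degrees one prime power at a time.

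\begin{lemma}\label{lem:powers}
Let $S\ne\N$ be cyclotomic and let $q$ be a prime power. In any tree on the weights of $S$, the number of labels divisible by $q$ equals the number of degrees divisible by $q$.
\end{lemma}

\begin{proof}
Put $\epsilon(x)=1$ if $q\mid x$ and $\epsilon(x)=0$ otherwise. Since $q$ is a prime power,
\[
\epsilon(\lcm(a_I,a_J))=\epsilon(a_I)+\epsilon(a_J)-\epsilon(a_{I\cup J}).
\]
Adding over all merges and using $a_{\bar n}=1$, we see that $q$ divides as many labels as weights. We conclude by Lemma \ref{lem:basic}(iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nested}]
Let $q_1,\dots,q_M$ be the prime powers which divide some degree. Let $p_s$ be the prime dividing $q_s$, and set $E_s:=\{j:q_s\mid d_j\}$. We choose the numbering so that $|E_1|\ge\dots\ge|E_M|$.

Any two of the sets $E_s$ are nested or disjoint. Otherwise there would be indices $j\in E_s\cap E_t$, $k\in E_s\setminus E_t$ and $l\in E_t\setminus E_s$, and neither of $\gcd(d_j,d_k)$ and $\gcd(d_j,d_l)$ would divide the other. Define
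\[
c_s:=(p_s-1)\prod_{t<s,\ E_t\supset E_s}p_t.
\]

Let $x$ be a divisor of a degree, and let $T:=\{s:q_s\mid x\}$. Then
\begin{equation}\label{eq:linear}
x=\prod_{s\in T}p_s=1+\sum_{s\in T}(p_s-1)\prod_{t\in T,\ t<s}p_t\ \le\ 1+\sum_{s\in T}c_s.
\end{equation}
Indeed, if $s,t\in T$ and $t<s$, then $E_t$ meets $E_s$, and so contains it. If $x=d_j$, then equality holds in \eqref{eq:linear}, because $s\in T$ and $E_t\supset E_s$ imply $t\in T$.

By Lemma \ref{lem:pigeon}, there is a tree in which each label $\ell_j$ divides a degree. By \eqref{eq:linear} and Lemma \ref{lem:powers},
\[
\sum_{j=1}^n\ell_j\le n+\sum_{s=1}^M c_s|E_s|=\sum_{j=1}^n d_j.
\]
Corollary \ref{cor:criterion} shows that $S$ is a complete intersection.

Finally, the hypothesis clearly holds if the degrees are totally ordered by divisibility. If they take only the values $b$ and $b'$, then for fixed $j$ each $\gcd(d_j,d_k)$ is either $d_j$ or its divisor $\gcd(b,b')$, so the hypothesis holds again.
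\end{proof}

The two theorems do not cover all complete intersections. For instance, the gluing $5\langle8,12,18,27\rangle+72\N$ has degrees $120$, $180$, $270$ and $360$. It is not balanced, because $120$ divides $360$, and neither of $\gcd(180,120)$ and $\gcd(180,270)$ divides the other.

\end{document}
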